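\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{choice}[thm]{Choice}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\leg}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
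\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\mhom}{\mu hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[Generating family spectra]{Generating family spectra: fillings, realization, and large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka and Traynor attach a spectrum to a Legendrian $\leg$ with a linear-at-infinity generating family, and identify it with $\Sigma^\infty(L/\leg)$ when the family extends over a Lagrangian filling $L$. We prove the same identification with no generating family on $L$: it is enough that $L$ induce the family at the level of integral homology sheaves. There is also a version at each prime. We raise their lower bound on fiber dimension by one and show that the new bound is optimal. We realize every finite spectrum, together with its dual and a fundamental class, by Legendrian spheres of large dimension. Finally, we prove that this is impossible in any fixed dimension, because of a new constraint at large primes.
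\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generating families reduce questions about Legendrians to finite-dimensional Morse theory, which produces homotopy types as well as homology groups. Let $B$ be a closed $n$-manifold or $\RR^n$, let $\leg\subset J^1B$ be a closed Legendrian, and let $f:B\times\RR^N\to\RR$ be a linear-at-infinity generating family for $\leg$. Tanaka and Traynor \cite{TT} construct a finite spectrum $C(\leg,f)$ that is invariant under Legendrian isotopy and under equivalence of generating families. Its homology is the generating family homology $GFH_*(\leg,f)$ of Fuchs and Rutherford \cite{FR}. We use the grading of \cite{TT}, in which the class of the standard Legendrian sphere has degree $n+1$.

Their main computation is the spectral Seidel isomorphism \cite[Theorem 1.12]{TT}: if $f$ extends to a generating family for an embedded filling $L$, then $C(\leg,f)\simeq\Sigma^\infty(L/\leg)$. They also use the spectrum to bound the fiber dimension $N$ from below \cite[Theorem 1.6]{TT}. These results lead to the following question.

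\begin{ques}
How much of $C(\leg,f)$ is dictated by homological data, and which spectra occur?
\end{ques}

\subsection{Main results}

The fiberwise sublevel sets of $f$ define a sheaf of spectra $\cF_f$ on $B\times\RR$. For a ring $R$, the sheaf $\cF_f\otimes R$ is the classical complex that records their cohomology. We say that an exact filling $L$ \emph{induces $f$ over $R$} if this classical complex extends to a complex of sheaves microsupported in the Legendrian lift of $L$ (Definition~\ref{defn:induces}). This is the sheaf counterpart of the hypothesis of the usual Seidel isomorphism, that an augmentation is induced by a filling. The condition involves no stable homotopy theory and no generating family on $L$. We prove the next two theorems in Section~\ref{sec:seidel}.

\begin{thm}[The spectral Seidel isomorphism]\label{thm:seidel}
Let $L$ be any embedded exact Lagrangian filling of $\leg$.
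\begin{enumerate}
\item If $L$ induces $f$ over $\ZZ$, then $C(\leg,f)\simeq\Sigma^\infty(L/\leg)$.
\item If $L$ induces $f$ over a field of characteristic $p>0$, then $C(\leg,f)$ and $\Sigma^\infty(L/\leg)$ are equivalent after localization at $p$.
\end{enumerate}
\end{thm}

If $f$ extends to a linearly-controlled generating family $F$ for $L$, then the sheaf of $F$ shows that $L$ induces $f$ over $\ZZ$. So (1) contains the isomorphism of \cite{TT}. Example~\ref{ex:bars} shows that (2) applies when $f$ does not extend, and that the conclusion can fail at a prime where the hypothesis fails.

The same argument treats cobordisms, and lifts the long exact sequence of Sabloff and Traynor \cite{ST}.

\begin{thm}\label{thm:cobordism}
Let $L$ be an embedded exact cobordism from $\leg_-$ to $\leg_+$ with a linearly-controlled generating family extending $f_-$ and $f_+$. Then there is a cofiber sequence
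\[
\Sigma^\infty(L/\leg_+)\longrightarrow C(\leg_+,f_+)\longrightarrow C(\leg_-,f_-).
\]
\end{thm}

We next ask which spectra occur. The generating family homology of a sphere consists of a fundamental class and a self-dual part \cite{ST,BST}. Writing $D$ for the Spanier--Whitehead dual, the basic candidates are therefore
\[
\Hyp_n(Y):=\Sp^{n+1}\vee Y\vee\Sigma^{n+1}DY,\qquad Y\text{ a finite spectrum}.
\]
The following is proven in Section~\ref{sec:realization}.

\begin{thm}[Realization]\label{thm:realization}
Let $n\geq1$ and $N\geq2$. Let $Y$ be a finite wedge of spectra $\Sigma^k\Sigma^\infty(K/K')$, where $(K,K')$ is a compact polyhedral pair in $\RR^n$ and $|k|\leq N-1$. Then there is a Legendrian sphere $\leg\subset\RR^{2n+1}$ with a linear-at-infinity generating family $f$ of fiber dimension $N$ such that
\[
C(\leg,f)\simeq\Hyp_n(Y).
\]
In particular, for every finite spectrum $Y$ and all large $n$, the spectra $\Hyp_n(\Sigma^kY)$ are realized for all $k\in\ZZ$.
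\end{thm}

Let $N_{\min}(\leg,f)$ be the least fiber dimension among the pairs related to $(\leg,f)$ by stabilization, fiber-preserving diffeomorphism and Legendrian isotopy. For a finite spectrum $Y$, let $\nu(Y)$ be the least $k\geq0$ such that $\Sigma^kY$ is the suspension spectrum of a finite complex. The bound of \cite[Theorem 1.6]{TT} is the inequality $N_{\min}\geq\nu(C(\leg,f))$, with infinite complexes also allowed in the definition of $\nu$. In Section~\ref{sec:dimension} we show that it is never attained, and we find the optimal bound.

\begin{thm}\label{thm:dimension}
Every pair $(\leg,f)$ satisfies
\[
N_{\min}(\leg,f)\geq\nu(C(\leg,f))+1.
\]
For every finite spectrum $Y$ with $\nu(Y)\geq1$ and all large $n$, equality holds for some Legendrian sphere in $\RR^{2n+1}$ with spectrum $\Hyp_n(Y)$.
\end{thm}

The statement one would most like to have is Theorem~\ref{thm:realization} with no relation between $n$ and $Y$: that every $\Hyp_n(Y)$ occurs. This would be the spectral form of the geography theorem of Bourgeois, Sabloff and Traynor \cite{BST}. It is false in every dimension. The reason is the following constraint, proven in Section~\ref{sec:primes}.

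\begin{thm}[Rigidity at large primes]\label{thm:primes}
Let $p$ be a prime with $n\leq2p-6$, and let $w\geq2p-2$. Suppose that
\[
GFH_j(\leg,f;\FF_p)=0\qquad\text{for }2p-2\leq j\leq w.
\]
\begin{enumerate}
\item The Steenrod power $P^i$ vanishes on $GFH^*(\leg,f;\FF_p)$, in every degree, whenever $0<i(2p-2)\leq w$.
\item If a wedge summand of $C(\leg,f)_{(p)}$ has its mod $p$ homology in some interval $[a,a+w]$, then it is a wedge of spheres and Moore spectra.
\end{enumerate}
\end{thm}

For instance, the vanishing of the single group $GFH_{2p-2}(\leg,f;\FF_p)$ forces $P^1=0$ in all degrees. Together with Theorem~\ref{thm:realization}, this gives an exact answer at large primes.

\begin{cor}\label{cor:iff}
Let $3\leq n\leq2p-6$ and let $Y$ be a finite spectrum. For all large $k$, the spectrum $\Hyp_n(\Sigma^kY)$ is $p$-locally the generating family spectrum of an $n$-dimensional Legendrian if and only if $Y_{(p)}$ is a wedge of spheres and Moore spectra. The ``only if'' part holds also for $n\leq2$.
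\end{cor}

\begin{proof}
Choose $w\geq2p-2$ so that the mod $p$ homology of $Y$ lies in an interval of length $w$. For large $k$, the spectrum $\Hyp_n(\Sigma^kY)$ has no homology in degrees $[2p-2,w]$, so Theorem~\ref{thm:primes}(2) gives necessity.

For sufficiency, recall that the simplicial mapping cylinder $K$ of a map $S^a\to S^b$ is a proper subcomplex of the join $S^a*S^b$. So it embeds in $\RR^{a+b+1}$, and $K/S^a$ is the mapping cone. Taking $a=b=1$, every wedge of spheres and Moore spectra is allowed in Theorem~\ref{thm:realization} when $n\geq3$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $Y$ be the cone of $\alpha_1:S^{2p}\to S^3$, on which $P^1\neq0$. For large $k$, no Legendrian of dimension $n\leq2p-6$ has spectrum $\Hyp_n(\Sigma^kY)$, although a Legendrian sphere with the same homology exists for every $n \geq 1$. For $n\geq2p+4$ the spectrum itself is realized by a sphere, using the mapping cylinder of $\alpha_1$ in $\RR^{2p+4}$.
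\end{ex}

\begin{ex}
Let $n\geq6$. The mapping cylinder of the Hopf map lies in $\RR^6$, so there is a Legendrian sphere with spectrum $\Hyp_n(\Sigma^{-1}\Sigma^\infty\mathbb{CP}^2)$. Its generating family homology is the homology of $(V,\partial V)$, where $V$ is the parallelizable manifold obtained by removing a ball from $(S^1\times S^n)\#(S^3\times S^{n-2})$. But $Sq^2$ is nonzero on $GFH^1$, which cannot happen for a space. By Theorem~\ref{thm:seidel}(2), no exact filling induces this generating family over $\FF_2$.
\end{ex}

\begin{ex}\label{ex:bars}
Let $B$ be closed and let $f$ be independent of $b\in B$. Suppose that $f$ has four nondegenerate fiber critical points $e_1,\dots,e_4$, with values $z_1<\dots<z_4$, indices $i,i,i+1,i+1$, and Morse differential
\[
\partial e_3=e_1+ke_2,\qquad\partial e_4=e_2.
\]
Such functions are obtained from two cancelling pairs by handle slides. Then $\leg$ is four copies of $B$. Let $L$ be the product of $B$ with two nested arcs, one joining $z_1$ to $z_4$ and one joining $z_2$ to $z_3$.

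If $p\nmid k$, the barcode of $f$ over $\FF_p$ is $[z_1,z_4),[z_2,z_3)$. So $L$ induces $f$ over $\FF_p$, and $C(\leg,f)$ is $p$-locally $\Sigma B_+\vee\Sigma B_+$. If $p\mid k$, the barcode is $[z_1,z_3),[z_2,z_4)$. These bars overlap, and Proposition~\ref{prop:hom} shows that $GFH_*(\leg,f;\FF_p)$ has twice the rank of $H_*(L,\leg;\FF_p)$. Thus for $|k|\geq2$ the family $f$ does not extend over $L$, and the Seidel isomorphism holds exactly at the primes not dividing $k$.
\end{ex}

\begin{ex}\label{ex:knots}
For $d\geq3$, take $n=1$, $N=d-1$ and $Y=\Sp^{2-d}$ in Theorem~\ref{thm:realization}. We obtain a Legendrian knot with spectrum $\Sp^{2-d}\vee\Sp^2\vee\Sp^d$, and $N_{\min}=d-1$ by Theorem~\ref{thm:dimension}. These are the degrees that occur for the twist knots of \cite[Example 1.11]{TT}, where it is shown that $d-1\leq N_{\min}\leq d+1$.
\end{ex}

\subsection{What remains open}

Theorem~\ref{thm:primes} holds for $n\leq2p-6$ and fails for $n=2p-2$ (Remark~\ref{rem:sharp}). We do not decide the three dimensions in between. We do not classify generating family spectra at small primes. We also do not identify the knots of Example~\ref{ex:knots} with twist knots, so $N_{\min}$ for the latter remains unknown.

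\subsection{Context and history}

The comparison of generating family homology with morphisms of sheaves appears in the withdrawn note \cite{Sh}, and \cite{TT} observes that the argument should work for spectra. Proposition~\ref{prop:hom} supplies a proof. Courte and Shende \cite{CS} classify generating functions by their sheaves of spectra together with data on the Gauss map. They also compare sheaves over $\Sp$ and over $\ZZ$, under a hypothesis on the degrees of Reeb chords. Li \cite{Li2} shows that a filling with null-homotopic stable Gauss map carries some generating family. In contrast, Theorem~\ref{thm:seidel} concerns a prescribed family on the boundary.

That fillings give fully faithful functors to sheaves is due to Jin and Treumann \cite{JT} over the sphere spectrum, following Nadler and Zaslow, and to Li \cite{Li1} for cobordisms in jet bundles. The use of Sato's triangle along the Reeb flow comes from Guillermou \cite{Gu} and Kuo and Li \cite{KL}. Proposition~\ref{prop:main} is a version of these results, and we prove it in the form we need. What we add is the observation that membership in the image of the functor can be tested on homology. Porcelli and Smith \cite{PS} use a related obstruction theory in Floer homotopy.

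The construction in Section~\ref{sec:realization} combines the doubling trick of \cite{Gu,ACGK} with the graded Hopf links of \cite{BST}. Theorem~\ref{thm:primes} is in the spirit of the algebraicity results at large primes of Anick \cite{An} and Franke \cite{Fr}. We know of no earlier constraint of this kind on Legendrian invariants.

\section{Generating families and sheaves of spectra}\label{sec:background}

\subsection{Difference functions}

For a pair of spaces, $M/M'$ denotes the mapping cone, with $M/\emptyset=M_+$. From now on we omit $\Sigma^\infty$. A spectrum is \emph{$k$-connective} if its homotopy groups vanish below degree $k$. We identify abelian groups with their Eilenberg--Mac Lane spectra.

After a fiber-preserving diffeomorphism, $f(b,\eta)=\eta_1$ outside a compact set. Put
\[
X=B\times\RR^N\times\RR^N,\qquad\delta(b,\eta,\tilde\eta)=f(b,\tilde\eta)-f(b,\eta).
\]
We recall the following from \cite{TT}. The differential of $\delta$ is bounded away from zero outside a compact set, so Morse theory applies. The critical set at level $0$ is a Morse--Bott copy of $\leg$ of index $N$. The other critical values are plus and minus the lengths of the Reeb chords. Throughout, $\epsilon>0$ is smaller than all chord lengths of the Legendrians under discussion. Then
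\begin{equation}\label{eqn:C}
C(\leg,f)\simeq\Sigma^{-N}\big(X/\{\delta<\epsilon\}\big).
\end{equation}

\subsection{Microlocal background}

Sheaves take values in spectra, and $\Hom$ is the mapping spectrum. We write $\Sp_Z$ for the constant sheaf on a locally closed set $Z$, extended by zero, and $\MS$ for the microsupport. A point $(x,y,z)\in J^1M$ determines the ray of covectors $\zeta(dz-y\,dx)$, $\zeta>0$, on $M\times\RR$. A sheaf is \emph{microsupported in} a Legendrian if the nonzero covectors of its microsupport lie on the corresponding rays. With this convention, $\Sp_{\{z\geq u(x)\}}$ is microsupported in the $1$-jet of $u$.

We use the six operations \cite{Vo} and the following facts. They are proven in \cite{KS} for complexes. For spectra see \cite{RS}, \cite[\S\S2--3]{JT}, \cite{NS} and \cite[\S2]{KL}.

\begin{enumerate}
\item[(M1)] If $g$ is proper on the support of $\cA$, then each covector of $\MS(g_*\cA)$ pulls back to a covector of $\MS(\cA)$ at some point. We have
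\[
\MS(\cA\otimes\cB)\subset\MS(\cA)+\MS(\cB),\qquad\MS(\sHom(\cA,\cB))\subset\MS(\cB)-\MS(\cA),
\]
provided that no nonzero covectors cancel in the sum, respectively the difference. For a noncharacteristic embedding $\iota$, the functors $\iota^*$ and $\iota^!$ agree up to the relative dualizing twist. A sheaf on $M\times\RR$ whose microsupport annihilates the $\RR$-direction is pulled back from $M$.
\item[(M2)] The sheaves with microsupport in a given closed conic set are closed under limits and suspensions.
\item[(M3)] (Sato's triangle.) For $\cA$ on $M$ there is a fiber sequence
\[
\Delta^*\sHom(\pr_1^*\cA,\pr_2^*\cA)\to\sHom(\cA,\cA)\to\dot\pi_*\mhom(\cA,\cA),
\]
where $\Delta$ is the diagonal and $\dot\pi$ is the projection to $M$ of $T^*M$ minus its zero section.
\item[(M4)] If $\cA$ is microsupported in a smooth Legendrian, then away from the zero section $\mhom(\cA,\cA)$ is a locally constant sheaf of rings on that Legendrian. Its stalk is the endomorphism ring of the microstalk of $\cA$. On each component the microstalk is constant up to suspension.
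\item[(M5)] A sheaf microsupported in a compact subanalytic Legendrian is constructible with respect to a subanalytic triangulation.
\end{enumerate}

\subsection{The sheaf of a generating family}

\begin{notation}
Let $\pi:B\times\RR^N\times\RR\to B\times\RR$ be the projection, and put
\[
\cF_f:=\pi_!\Sp_{\{z\geq f\}}.
\]
Let $T_c$ denote translation by $c$ in the $z$-coordinate, so that $T_c\cF_f=\cF_{f+c}$.
\end{notation}

A closed half-space has no compactly supported cohomotopy, so $\cF_f$ has compact support. Its stalk at a regular value $z$ of $f(b,\cdot)$ is the dual of the finite complex $\{f(b,\cdot)\leq z\}/\{f(b,\cdot)\ll0\}$. The sheaf $\cF_f$ is microsupported in $\leg$, and its microstalks are spheres; see \cite{CS}.

\begin{lem}\label{lem:half}
For continuous functions $u,v$ on a manifold $M$,
\[
\Hom(\Sp_{\{z\geq u\}},\Sp_{\{z\geq v\}})\simeq D\big(M/\{v<u\}\big).
\]
\end{lem}

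\begin{proof}
The left side is the fiber of the restriction map on stable cohomotopy from $\{z\geq v\}$ to $\{v\leq z<u\}$. These spaces project by homotopy equivalences to $M$ and to $\{v<u\}$.
\end{proof}

\begin{prop}\label{prop:hom}
For all $c\in\RR$ we have $\Hom(\cF_f,T_{-c}\cF_f)\simeq\Sigma^ND(X/\{\delta<c\})$. In particular,
\[
\Hom(\cF_f,T_{-\epsilon}\cF_f)\simeq DC(\leg,f).
\]
\end{prop}

\begin{proof}
Put $\cA=\Sp_{\{z\geq f\}}$ and $\cB=\Sp_{\{z\geq f-c\}}$. The cofiber of $\pi_!\cB\to\pi_*\cB$ depends only on $f$ outside a compact set. Computing with $f=\eta_1$, it is the constant sheaf $\Sp$. Since $\pi^!=\Sigma^N\pi^*$, we have
\[
\Hom(\pi_!\cA,\Sp)\simeq\Sigma^ND\big((B\times\RR^N\times\RR)/\{z<f\}\big)\simeq0.
\]
So we may replace $\pi_!\cB$ by $\pi_*\cB$. Smooth base change gives
\[
\Hom(\pi_!\cA,\pi_*\cB)\simeq\Sigma^N\Hom_{X\times\RR}\big(\Sp_{\{z\geq f(b,\eta)\}},\Sp_{\{z\geq f(b,\tilde\eta)-c\}}\big).
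\]
Now apply Lemma~\ref{lem:half} and \eqref{eqn:C}.
\end{proof}

\section{The Seidel isomorphism (Theorems~\ref{thm:seidel} and \ref{thm:cobordism})}\label{sec:seidel}

We first show that restricting sheaves from a cobordism to its positive end is fully faithful, and that a Seidel sequence holds for every sheaf in the image. The image is closed under limits. The Postnikov tower of the sphere then shows that it contains $\cF_f$ as soon as it contains $\cF_f\otimes\ZZ$.

\subsection{Sheaves on a cobordism}

As in \cite{TT}, we identify the symplectization of $J^1B$ with $T^*(B\times\RR_{>0})$. Let $t$ be the coordinate on $\RR_{>0}$ and $\tau$ its dual. An \emph{exact cobordism} from $\leg_-$ to $\leg_+$ is an embedded Lagrangian $L$, proper over the $t$-axis, together with a Legendrian lift $\tilde L\subset J^1(B\times\RR_{>0})$. Over $t\leq t_-$ and over $t\geq t_+$, the lift is required to be the cone
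\[
\{(b,t;\,ty,z;\,tz):(b,y,z)\in\leg_\pm\}.
\]
Thus $\tau=z/t$ on both ends of $\tilde L$. A \emph{filling} is a cobordism with $\leg_-=\emptyset$. In quotients such as $L/\leg_+$, we truncate the ends of $L$.

\begin{notation}
Fix a compact $B_0\subset B$ and a number $r$, both large. Let $\cS_L$ be the category of sheaves on $B\times\RR_{>0}\times\RR$ that are microsupported in $\tilde L$ and vanish outside $\{b\in B_0,\ |z|\leq rt\}$.

Over the ends, the microsupport of $\cG\in\cS_L$ annihilates $t\partial_t+z\partial_z$. By (M1), $\cG$ is there pulled back along $(b,t,z)\mapsto(b,z/t)$ from sheaves $\cG_\pm$ on $B\times\RR$. If $L$ is a filling, then $\cG_-=0$.
\end{notation}

\begin{defn}\label{defn:induces}
A filling $L$ \emph{induces $f$ over $R$} if $\cF_f\otimes R\simeq G_+$ for some sheaf of $R$-modules $G$ in $\cS_L$.
\end{defn}

A generating family $F$ for $L$ is \emph{linearly controlled and extends $f_\pm$} if $F=tf_\pm$ over the ends and $F=t\eta_1$ outside a fixed compact subset of $B\times\RR^N$. In that case $\cF_F$ lies in $\cS_L$, its microstalks are spheres, and $(\cF_F)_\pm=\cF_{f_\pm}$.

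\begin{prop}\label{prop:main}
Let $\cG,\cG'\in\cS_L$.
\begin{enumerate}
\item The restriction $\Hom(\cG,\cG')\to\Hom(\cG_+,\cG'_+)$ is an equivalence.
\item There is a cofiber sequence
\[
\Hom(\cG_-,T_{-\epsilon}\cG_-)\to\Hom(\cG_+,T_{-\epsilon}\cG_+)\to\Gamma\big(L,\leg_+;\mhom(\cG,\cG)\big),
\]
where the last term is the fiber of the restriction of sections from $L$ to $\leg_+$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a sheaf on the half-plane.} Introduce a variable $c\in\RR$, and let $\pr(b,t,z,c)=(b,t,z)$ and $\sh(b,t,z,c)=(b,t,z-c)$. Put
\[
\cK=\sHom(\pr^*\cG,\sh^*\cG'),
\]
and let $\cH$ be the pushforward of $\cK$ to the $(t,c)$ half-plane. This pushforward is proper on the support. If $i_c$ is the inclusion of the slice at height $c$, then
\begin{equation}\label{eqn:costalk}
i_c^!\cK\simeq\Sigma^{-1}\sHom(\cG,T_c\cG').
\end{equation}

Nonzero covectors of $\MS(\sh^*\cG')$ have a nonzero $dc$-component, while those of $\MS(\pr^*\cG)$ do not. So (M1) applies. It shows that each nonzero covector of $\MS(\cH)$ at $(t,c)$ has the form
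\begin{equation}\label{eqn:SS}
\zeta\big((\tau-\tau')\,dt-dc\big),\qquad\zeta>0,
\end{equation}
where $(b,t;y,\tau;z)$ and $(b,t;y,\tau';z-c)$ are points of $\tilde L$. We note two things.
\begin{itemize}
\item If $\tau=\tau'$, then $c=0$, because $L$ is embedded.
\item Over the ends, $\tau-\tau'=c/t$.
\end{itemize}

\emph{Step 2: two vanishing statements.} Fix $t_0<t_-$ and $t_1>t_+$, and let $J=(t_0,t_1]\times\RR$. The nonzero covectors of $\MS(\Sp_J)$ are the negative multiples of $dt$ along $t=t_0$ and $t=t_1$. Let $H^*$ and $H^!$ be the pushforwards to the $c$-axis of $\cH\otimes\Sp_J$ and of $\sHom(\Sp_J,\cH)$. Both vanish for $|c|$ large.

By (M1) and Step 1, the nonzero covectors of $\MS(H^*)$ and $\MS(H^!)$ are negative multiples of $dc$. For $H^*$ they lie over $c\geq0$, and for $H^!$ they lie over $c\leq0$. Hence $H^*$ is supported in $\{c\geq0\}$ and $H^!$ is supported in $\{c\leq0\}$.

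Since $+dc$ lies in neither microsupport, $\Gamma_{\{c\geq0\}}(H)$ has zero stalk at $0$ for $H=H^*$ and for $H=H^!$. Given the supports, this says
\begin{equation}\label{eqn:vanish}
(H^*)_0\simeq0,\qquad i_0^!H^!\simeq0.
\end{equation}

By \eqref{eqn:costalk}, the second equation says that
\[
\Hom_{\{t>t_0\}}(\cG,\cG')\to\Hom_{\{t>t_1\}}(\cG,\cG')
\]
is an equivalence. Since the sheaves are pullbacks over the ends, this proves (1).

\emph{Step 3: the restriction to $c=0$.} Now take $\cG'=\cG$, and let $\cN$ be the ordinary restriction of $\cH$ to the line $c=0$. Over the ends, $\cH$ is pulled back along $(t,c)\mapsto c/t$ from sheaves $\cH_\pm$ on $\RR$, defined in the same way from $\cG_\pm$. So $\cN$ is constant on each end, with stalk $(\cH_\pm)_0$.

By \eqref{eqn:SS}, $+dc\notin\MS(\cH_\pm)$, and $\cH_\pm$ is locally constant on a neighborhood of $[-\epsilon,0)$. Therefore $(\cH_\pm)_0\simeq(\cH_\pm)_{-\epsilon}\simeq\Sigma i_{-\epsilon}^!\cH_\pm$. By \eqref{eqn:costalk},
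\[
\cN_{t_0}\simeq\Hom(\cG_-,T_{-\epsilon}\cG_-),\qquad\cN_{t_1}\simeq\Hom(\cG_+,T_{-\epsilon}\cG_+).
\]
By proper base change, the first equation in \eqref{eqn:vanish} says that $\Gamma(\cN)\to\cN_{t_0}$ is an equivalence.

\emph{Step 4: Sato's triangle.} The map $\iota=(\pr,\sh)$ is an embedding, and it sends the slice $c=0$ to the diagonal. Its conormal covectors have zero $dz$-components in both factors. So $\iota$ is noncharacteristic for $\sHom(\pr_1^*\cG,\pr_2^*\cG)$, and by (M1) the restriction of this sheaf along $\iota$ is $\cK$. The first term of (M3) is therefore $\cK|_{c=0}$.

Pushing (M3) forward to the $t$-axis gives a fiber sequence
\[
\cN\to t_*\sHom(\cG,\cG)\to t_*\mhom(\cG,\cG)
\]
of sheaves that are constant on the ends. Apply the functor $\cA\mapsto\fib(\Gamma(\cA)\to\cA_{t_1})$. It kills the middle term, by (1). Hence the cofiber of $\Gamma(\cN)\to\cN_{t_1}$ is $\Gamma(L,\leg_+;\mhom(\cG,\cG))$. With Step 3, this proves (2).
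\end{proof}

\subsection{Proof of Theorem~\ref{thm:cobordism}}

Take $\cG=\cF_F$. Its microstalks are spheres, so by (M4) the unit $\Sp_L\to\mhom(\cG,\cG)$ is an equivalence. Propositions~\ref{prop:main}(2) and \ref{prop:hom} give a cofiber sequence
\[
DC(\leg_-,f_-)\to DC(\leg_+,f_+)\to D(L/\leg_+).
\]
All three spectra are finite, and we dualize. \qed

\subsection{Proof of Theorem~\ref{thm:seidel}}

Write $\cF=\cF_f$, and let $\cI$ be the essential image of the functor $\cG\mapsto\cG_+$ on $\cS_L$. The category $\cS_L$ is stable and closed under limits, by (M2). The functor preserves limits, because it is restriction to the open set $\{t>t_+\}$ followed by a pushforward. It is fully faithful by Proposition~\ref{prop:main}(1). Consequently $\cI$ is closed under limits, extensions and retracts.

For a connective spectrum $E$, we claim that
\begin{equation}\label{eqn:postnikov}
\cF\otimes E\simeq\lim_k\ \cF\otimes\tau_{\leq k}E.
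\end{equation}
Indeed, the stalks of $\cF$ are $(-N)$-connective, and $B\times\RR$ has covering dimension $n+1$. So the sections of $\cF\otimes\tau_{>k}E$ over any open set are $(k-N-n)$-connective \cite[\S7.2.3]{HTT}. Their limit over $k$ is zero.

We will also use that $L$ has no closed components, by Gromov's theorem \cite{Gr}. So every component of $L$ meets the positive end.

\emph{Proof of (1).} By hypothesis, $\cF\otimes\ZZ\in\cI$. Hence $\cF\otimes\Pi\in\cI$ for every finitely generated abelian group $\Pi$. By induction on $k$, the sheaf $\cF\otimes\tau_{\leq k}\Sp$ lies in $\cI$. By \eqref{eqn:postnikov}, so does $\cF$.

Choose $\cG\in\cS_L$ with $\cG_+\simeq\cF$. The microstalks of $\cG$ are spheres on the positive end, and hence everywhere by (M4). So the unit $\Sp_L\to\mhom(\cG,\cG)$ is an equivalence. Since $\cG_-=0$, Propositions~\ref{prop:main}(2) and \ref{prop:hom} give $DC(\leg,f)\simeq D(L/\leg)$.

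\emph{Proof of (2).} The sheaf $\cF\otimes\FF_p$ is a retract of an object of $\cI$, so it lies in $\cI$. The homotopy groups of $\Sp/p^j$ are finite $p$-groups. Arguing as in (1), we find that $\cF/p^j\in\cI$ for all $j$. So the completion $\hat\cF=\lim_j\cF/p^j$ is $\cG_+$ for some $\cG\in\cS_L$.

The map $\cF\to\hat\cF$ is an equivalence mod $p$. Thus each microstalk $\mathfrak m$ of $\cG$ receives a mod $p$ equivalence from a sphere. It follows that the unit $\Sp\to\End(\mathfrak m)$ is a mod $p$ equivalence, and hence so is $\Sp_L\to\mhom(\cG,\cG)$. Proposition~\ref{prop:main}(2) now gives a mod $p$ equivalence
\[
D(L/\leg)\to\Hom(\hat\cF,T_{-\epsilon}\hat\cF)\simeq\Hom(\cF,T_{-\epsilon}\hat\cF)\simeq DC(\leg,f)^\wedge_p .
\]

For finite spectra $Y$ and $Y'$ we have $[Y,(Y')^\wedge_p]=[Y,Y']\otimes\ZZ_p$. So this map is congruent modulo $p$ to a map into $DC(\leg,f)$. The latter is an isomorphism on mod $p$ homology, and is therefore a $p$-local equivalence. \qed

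\section{Realizing spectra (Theorem~\ref{thm:realization})}\label{sec:realization}

We isotope the standard sphere until, over a small ball, it consists of thin pairs of sheets of all possible indices. We then push one pair partly through another. Put $m=N-1$, and use fiber coordinates $(v,s)\in\RR^m\times\RR$.

\subsection{Creating sheets of all indices}

\begin{lem}\label{lem:fold}
For every open ball $V\subset\RR^n$ there are a ball $U\subset V$ and a smooth path $\phi_t:\RR^n\times\RR^m\to\RR$, $t\in[0,1]$, with the following properties.
\begin{enumerate}
\item Each $\phi_t$ generates an embedded Legendrian, and the fiber critical points stay in a bounded subset of $\RR^m$.
\item For $t=0$, and for all $t$ when $b$ is outside a compact subset of $V$, the function $\phi_t$ is a fixed positive definite quadratic form in $v$.
\item Over $U$, the function $\phi_1$ is independent of $b$ and is Morse with distinct critical values. It has critical points of every index $0,\dots,m$, and at least two of index $0$.
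\end{enumerate}
\end{lem}

\begin{proof}
First let $m=1$. Consider
\[
\psi_t(b,v)=\tfrac14v^4-\tfrac12av^2-b_1v,\qquad a=2t-1-|b|^2.
\]
At a degenerate fiber critical point we have $b_1=-2v^3$, and so $\partial_{b_1}\partial_v\psi_t=-1-4v^4\neq0$. Thus $\psi_t$ is a generating family. Two fiber critical points have the same value only when $b_1=0$ and $v=\pm\sqrt a$. There $\partial_{b_1}\psi_t=-v$ takes different values, so the Legendrian is embedded.

Where $a<0$ the function is strictly convex in $v$. In that region we interpolate linearly to $v^2$, arranging that $\psi_t=v^2$ when $t=0$ or $|b|\geq2$.

Over a small ball around a point $(b_1,0,\dots,0)$ with $b_1>0$ small, $\psi_1$ has two minima and one maximum, with distinct values. Continue the path by precomposing with a homotopy of self-maps of this ball, fixed near its boundary, from the identity to a map that is constant near the center. Rescaling $b$ completes the case $m=1$.

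For the inductive step, suppose that $\phi_t$ and $U$ are given for $m-1$. Take $\psi_t$ as above, with $U$ in place of $V$. Follow the path $\phi_t+cv_m^2$ by the path $\phi_1+c\,\psi_t(b,v_m)$, where $c>0$ is small. Over $U$, the second path generates translates of one embedded Legendrian by the distinct critical values of $\phi_1$. These translates are disjoint when $c$ is small, and the three properties follow.
\end{proof}

Choose $\gamma\in C_c^\infty(\RR)$ such that $\gamma'$ has a unique nondegenerate minimum of value $-2$, and such that $\gamma'=-r$ has exactly two solutions, both simple, for $1\leq r<2$. Choose a radial bump function $\rho:\RR^n\to[0,1]$ that equals $1$ on a ball $V$ and has no critical values in $(0,1)$. Then $s+\rho(b)\gamma(s)$ generates the standard Legendrian sphere.

Take $\phi_t$ and $U$ from Lemma~\ref{lem:fold}. Choose a smooth path of cutoff functions $\chi_t(b,v)$, with bounded support in $v$, equal to $1$ near the fiber critical set of $\phi_t$. After shrinking $U$, we may assume that over $U$ we have $\chi_1=\sum_x\chi_x(v)$. Here $x$ runs over the critical points of $\phi_1$, and the $\chi_x$ are supported in disjoint open balls $O_x$. Define
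\begin{equation}\label{eqn:ft}
f_t(b,v,s)=\phi_t(b,v)+\kappa\big(s+\chi_t(b,v)\rho(b)\gamma(s)\big).
\end{equation}
Let $\ell$ be the difference between the two critical values of $\kappa(s+\gamma(s))$.

\begin{choice}\label{choice:kappa}
Take $\kappa>0$ so small that:
\begin{enumerate}
\item $\kappa\,\rho\,\max|\gamma|\,|\partial_v\chi_t|<|\partial_v\phi_t|$ wherever $\partial_v\chi_t\neq0$;
\item all Reeb chords of the Legendrians generated by the $\phi_t$ are longer than $10\ell$.
\end{enumerate}
Both are possible by compactness.
\end{choice}

By (1), the fiber critical points of $f_t$ lie over those of $\phi_t$, where $\chi_t=1$. So over $V$, the Legendrian generated by $f_t$ consists of two translates, at distance $\ell$, of the Legendrian generated by $\phi_t$. They are disjoint by (2). Outside $V$, the Legendrian is part of the standard sphere.

In the fiber coordinate $\eta_1=\phi_t+\kappa s$, each $f_t$ equals $\eta_1$ outside a fixed compact set. Thus $f_t$ is a path of linear-at-infinity generating families of embedded spheres. By invariance \cite[Theorem 1.2]{TT},
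\begin{equation}\label{eqn:unknot}
C(\leg_{f_1},f_1)\simeq C(\leg_{f_0},f_0)\simeq\Sp^{n+1}.
\end{equation}
For the last equivalence, deform $\rho$ in $f_0$ so that it has a unique nondegenerate maximum. Then $\delta$ has just one critical point of positive value, and its index is $n+N+1$.

\subsection{Moving the pairs of sheets}

Given functions $h_x\in C_c^\infty(U)$, let $f$ be obtained from $f_1$ by replacing
\[
\chi_x(v)\gamma(s)\qquad\text{with}\qquad\chi_x(v)\gamma\big(s-h_x(b)/\kappa\big)
\]
over $U$. Choice~\ref{choice:kappa}(1) still locates the fiber critical points. Each $x$, of index $i(x)$, contributes two of them over $b\in U$. Their indices are $i(x)$ and $i(x)+1$, and their values are $u_x(b)$ and $u_x(b)+\ell$, where
\[
u_x=\phi_1(x)+h_x+\text{a constant independent of }x.
\]
So $f$ generates an immersed sphere $\leg$. It is embedded provided that, for $x\neq y$, none of $-\ell,0,\ell$ is a critical value of $u_y-u_x$. Assume this.

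\begin{notation}
For a function $g$ on $U$, write $[g]_a^{a'}=\{g<a'\}/\{g<a\}$. Write $\cB_u$ for the sheaf $\Sp_{\{u\leq z<u+\ell\}}$ on $U\times\RR$.
\end{notation}

\begin{lem}\label{lem:blocks}
We have
\[
C(\leg,f)\simeq\Sp^{n+1}\vee\bigvee_{x\neq y}\Sigma^{i(y)-i(x)}Q_{xy},
\]
where $Q_{xy}$ fits into a cofiber sequence
\[
[g]_0^\ell\to Q_{xy}\to\Sigma[g]_{-\ell}^0,\qquad g=u_y-u_x-\epsilon.
\]
\end{lem}

\begin{proof}
For $b\in U$ and $v$ outside the balls $O_x$, the sublevel sets of $f$ are closed half-lines in $s$. They contribute nothing to $\cF_f$. Hence $\cF_f|_U$ is a direct sum of one term for each $O_x$. That term is the sheaf of a function with a single cancelling pair of critical points, so
\[
\cF_f|_U\simeq\bigoplus_x\Sigma^{-i(x)}\cB_{u_x}.
\]

Let $\cQ$ be the pushforward to $\RR^n$ of $\sHom(\cF_f,T_{-\epsilon}\cF_f)$. Over $U$ it splits as $\bigoplus_{x,y}\cQ_{xy}$. For $x\neq y$, the term $\cQ_{xy}$ vanishes wherever all the functions $h_{x'}$ vanish nearby, because the two sheaves have disjoint supports there. So these terms are compactly supported in $U$, and they split off $\cQ$ globally.

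The terms $\cQ_{xx}$ are unchanged by the translations $h_x$. So the complementary summand is the sheaf obtained in the same way from $f_1$. By Proposition~\ref{prop:hom} and \eqref{eqn:unknot}, it contributes $\Sp^{n+1}$.

It remains to compute $DQ_{xy}=\Hom(\cB_u,\cB_{u'})$, where $u=u_x$ and $u'=u_y-\epsilon$. The sheaf $\cB_{u'}$ is the fiber of $\Sp_{\{z\geq u'\}}\to\Sp_{\{z\geq u'+\ell\}}$. Lemma~\ref{lem:half} therefore gives
\[
\Hom(\Sp_{\{z\geq u\}},\cB_{u'})\simeq\Sigma^{-1}D[g]_{-\ell}^0,\qquad
\Hom(\Sp_{\{z\geq u+\ell\}},\cB_{u'})\simeq\Sigma^{-1}D[g]_0^\ell.
\]
The spectrum $\Hom(\cB_u,\cB_{u'})$ is the cofiber of the map from the second of these to the first. Dualizing gives the stated sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}

First suppose that $Y=\Sigma^k(K/K')$. Passing to regular neighborhoods and rescaling, we may assume that $K'\subset\operatorname{int}K$ are smooth compact domains inside a ball $U'$ with closure in $U$. Put $W=K\setminus\operatorname{int}K'$.

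Since $|k|\leq m$, there are critical points $x\neq y$ with $i(y)-i(x)=k$. We take $h_y$ to be the only nonzero function. Near $\partial U$, the difference $g_0=u_y-u_x$ is a constant of absolute value greater than $10\ell$. Choose $h_y$ so that $g_0$ equals
\begin{itemize}
\item $-2\ell$ on $K'$, except on an inner collar of $\partial K'$;
\item $\ell/2$ on $W$;
\item $2\ell$ on $U'\setminus K$, except on an outer collar of $\partial K$;
\item its original value outside $U'$, except on an outer collar of $\partial U'$.
\end{itemize}
Across each of the three collars, let $g_0$ be a function of the collar coordinate without interior critical points.

The only critical value of $g_0$ in $[-\ell,\ell]$ is $\ell/2$. By Choice~\ref{choice:kappa}(2), the differences $u_{y'}-u_{x'}$ for the other pairs $\{x',y'\}$ have no critical value in $[-2\ell,2\ell]$. So $\leg$ is embedded, and by Morse theory only $Q_{xy}$ and $Q_{yx}$ can be nonzero.

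For $Q_{xy}$, the term $[g_0-\epsilon]_{-\ell}^0$ is contractible, and
\[
[g_0-\epsilon]_0^\ell\simeq W/\partial K'=K/K'.
\]
For $Q_{yx}$, the term $[-g_0-\epsilon]_0^\ell$ is contractible, and
\[
[-g_0-\epsilon]_{-\ell}^0\simeq W/\partial K.
\]
In both cases the collar of $\partial U'$ contains no critical points and contributes nothing.

Since $W$ is a parallelized $n$-manifold, Atiyah duality gives $W/\partial K\simeq\Sigma^nD(W/\partial K')$. Lemma~\ref{lem:blocks} now gives
\[
C(\leg,f)\simeq\Sp^{n+1}\vee\Sigma^k(K/K')\vee\Sigma^{1-k+n}D(K/K')=\Hyp_n(Y).
\]

For a wedge, perform one such modification for each summand, over disjoint balls in $U$. The sheaves $\cQ_{xy}$ with $x\neq y$ are supported over these balls, so the contributions add.

Finally, every finite spectrum is a shift of a finite complex, and a finite complex embeds in $\RR^n$ for large $n$. \qed

\section{The optimal bound on fiber dimension (Theorem~\ref{thm:dimension})}\label{sec:dimension}

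\subsection{The inequality}

Let $\lambda=\tilde\eta_1-\eta_1$, and choose $r$ with $|\delta-\lambda|\leq r$. Choose $\omega$ so that all critical values of $\delta$ exceed $-\omega$. Consider the inclusions
\[
\{\delta\leq-\omega-2r\}\subset\{\lambda\leq-\omega-r\}\subset\{\delta\leq-\omega\}\subset\{\lambda\leq-\omega+r\}.
\]
The composite of any two consecutive inclusions is a homotopy equivalence, so each inclusion is one. The last space is a deformation retract of $X$. Hence $X/\{\delta\leq-\omega\}$ is contractible.

The cofiber sequence of the triple now gives
\[
X/\{\delta<\epsilon\}\simeq\Sigma\big(\{\delta<\epsilon\}/\{\delta\leq-\omega\}\big).
\]
By Morse theory, the space in parentheses has the homotopy type of a finite complex. By \eqref{eqn:C}, its suspension spectrum is $\Sigma^{N-1}C(\leg,f)$. So $\nu(C(\leg,f))\leq N-1$. Since the spectrum is invariant, this applies to every pair equivalent to $(\leg,f)$.

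\subsection{The case of equality}

Let $\nu=\nu(Y)\geq1$, and write $Y\simeq\Sigma^{-\nu}K$ with $K$ a finite pointed complex. For large $n$, Theorem~\ref{thm:realization} realizes $C=\Hyp_n(Y)$ with $N=\nu+1$. It remains to show that $\nu(C)\geq\nu$.

Choose $e\geq2$ so that $\Sigma^\nu Y$ has no homology above degree $e$. Take $n$ so large that $\Sp^{n+1}\vee\Sigma^{n+1}DY$ is $(e+3)$-connective. Suppose that $\Sigma^kC$ is the suspension spectrum of a finite complex $A$, with $0\leq k<\nu$.

Then $H_{e+1}(A)=0$. So the free group $H_{e+1}(A^{(e+1)})$ is generated by the attaching maps of the $(e+2)$-cells. Working in each component of $A$, we find a basis represented by spheres that are null-homotopic in $A$. Attach $(e+2)$-cells to $A^{(e+1)}$ along this basis.

The result is a finite complex $A'$ with no homology above degree $e$, and a map $A'\to A$ that is a homology isomorphism through degree $e$. The stable composite
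\[
A'\to\Sigma^kC\to\Sigma^kY
\]
is then an equivalence. This contradicts $k<\nu(Y)$. \qed

\section{Rigidity at large primes (Theorem~\ref{thm:primes})}\label{sec:primes}

We first outline the argument. On a space of small dimension, every constructible complex has a lift to spectra that is built from Moore spectra, with the high-degree cells attached \emph{first}. Morphism spectra between such lifts always split. The hypothesis on $GFH$ ensures that $\cF_f$ agrees with such a lift in a range.

\begin{notation}
Put $q=2p-2$ and $d=n+1$, so that $q\geq d+3$. In this section everything is localized at $p$, including $\Sp$ and $\ZZ$. A \emph{Moore spectrum of degree $k$} is a finite spectrum whose homology is concentrated in degree $k$. It is a wedge of copies of $\Sp^k$ and $\Sp^k/p^r$, so it has cells in dimensions $k$ and $k+1$. A spectrum is \emph{split} if it is a finite wedge of Moore spectra.
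\end{notation}

By Serre's theorem, the fiber of $\Sp\to\ZZ$ is $(q-1)$-connective. This gives the following lifting property.

\begin{enumerate}
\item[(H)] If $Z$ is $k$-connective and $W$ has cells of dimension less than $k+q$, then every map $W\to Z\otimes\ZZ$ lifts to $Z$.
\end{enumerate}

\subsection{A splitting criterion}

All filtrations below are finite and decreasing: $Z_{\geq j}=0$ for large $j$, and $Z_{\geq j}=Z$ for small $j$. The $j$th \emph{layer} is the cofiber of $Z_{\geq j+1}\to Z_{\geq j}$.

\begin{lem}\label{lem:split}
Suppose that $Z$ has a filtration whose $j$th layer is finite, with cells in dimensions $[j-d-1,\,j+1]$. Then $Z$ is split.
\end{lem}

\begin{proof}
The spectrum $Z_{\geq j}$ is $(j-d-1)$-connective, and $Z/Z_{\geq j}$ has cells of dimension at most $j$. Decompose each $H_m(Z)$ into cyclic groups, and let $x$ generate one of them.

Suppose that $x$ has infinite order. Since $H_m(Z/Z_{\geq m-1})=0$, the class $x$ comes from $Z_{\geq m-1}$. As $m<(m-d-2)+q$, property (H) shows that $x$ is represented by a map $\Sp^m\to Z$.

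Suppose that $x$ has order $p^r$. The group $H_m(Z/Z_{\geq m})$ is free, and $H_{m+1}(Z/Z_{\geq m})=0$. So $x$ comes from a class of order $p^r$ in $H_m(Z_{\geq m})$. That class is carried by a map $\Sp^m/p^r\to Z_{\geq m}\otimes\ZZ$. As $m+1<(m-d-1)+q$, the map lifts to $Z_{\geq m}$ by (H).

The wedge of all these maps is a homology isomorphism, and hence an equivalence.
\end{proof}

\subsection{Lifting constructible complexes}

Consider sheaves on $B\times\RR$ that are supported in a compact polyhedron and constructible for a triangulation of it. They form a full subcategory equivalent to the category of functors on the face poset \cite[Appendix A]{HA}.

For a simplex $\sigma$, let $e_\sigma$ be the functor with value $\Sp$ on the simplices $\sigma'\geq\sigma$ and value $0$ elsewhere. Then $\Hom(e_\sigma,\cB)=\cB(\sigma)$. We call $\Sigma^je_\sigma$ a \emph{cell of dimension $j$}. The normalized bar resolution builds any $\cA$, in finitely many steps, from the objects
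\begin{equation}\label{eqn:bar}
\Sigma^je_{\sigma_j}\otimes\cA(\sigma_0),\qquad\sigma_0<\dots<\sigma_j,\quad0\leq j\leq d.
\end{equation}
The same holds for sheaves of $\ZZ$-modules. It follows that $\Hom(\cA,\cB)$ is built from the spectra $\Sigma^{-j}\Hom(\cA(\sigma_0),\cB(\sigma_j))$. In particular, if $\cA$ has finite stalks, then $\Hom(\cA,\cB\otimes E)\simeq\Hom(\cA,\cB)\otimes E$ for every spectrum $E$.

\begin{lem}\label{lem:lift}
Let $\cM$ be such a sheaf of $\ZZ$-modules, with perfect stalks. Then there is a constructible sheaf of spectra $\cE$ with $\cE\otimes\ZZ\simeq\cM$, and a filtration of $\cE$ whose $k$th layer $\cE_k$ has Moore spectra of degree $k$ as stalks.
\end{lem}

\begin{proof}
Filter $\cM$ by its truncations $\tau_{\geq k}\cM$. The stalks of the $k$th layer are finitely generated groups placed in degree $k$, and these have free resolutions of length one. By \eqref{eqn:bar}, $\tau_{\geq k}\cM$ is obtained from $\tau_{\geq k+1}\cM$ by attaching finitely many cells of dimensions in $[k,\,k+d+1]$.

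We lift these cells one at a time, working downward in $k$. During stage $k$, the part $\cB$ that has already been lifted consists of cells of dimension at least $k$. So its stalks are $k$-connective. The next cell is attached along a class in $H_j(\cB(\sigma))$, for some $\sigma$ and some $j\leq k+d<k+q$. By (H), this class comes from $\pi_j\cB(\sigma)$. We attach the lifted cell along such a homotopy class.

Let $\cE_{\geq k}$ be the result after stage $k$. The $k$th layer has finite stalks, with homology only in degree $k$.
\end{proof}

\begin{prop}\label{prop:split}
For $\cE$ as in Lemma~\ref{lem:lift} and any $c\in\RR$, the spectrum $\Hom(\cE,T_c\cE)$ is split.
\end{prop}

\begin{proof}
Choose a triangulation for which all layers of $\cE$ and of $T_c\cE$ are constructible. The two filtrations induce a filtration of $\Hom(\cE,T_c\cE)$, by the amount that a map raises the filtration. Its $j$th layer is
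\[
\bigoplus_{l-k=j}\Hom(\cE_k,T_c\cE_l).
\]
The mapping spectrum from a Moore spectrum of degree $k$ to one of degree $l$ has cells in dimensions $[l-k-1,\,l-k+1]$. By \eqref{eqn:bar}, the $j$th layer therefore has cells in dimensions $[j-d-1,\,j+1]$. Now apply Lemma~\ref{lem:split}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:primes}}

After a small perturbation, we may assume that $f$ is real analytic near its fiber critical set. This changes $\leg$ by a Legendrian isotopy, so it does not change $C=C(\leg,f)$. Now $\leg$ is subanalytic, and $\cF=\cF_f$ is constructible by (M5). Its stalks are finite spectra. Let $\cE$ be the lift of $\cF\otimes\ZZ$ given by Lemma~\ref{lem:lift}, and put $A=\tau_{\leq w-1}\Sp$.

\emph{Step 1: the obstruction groups.} By Proposition~\ref{prop:hom} with $c=0$, we have $\End(\cF)\simeq DC^+$, where $C^+=\Sigma^{-N}(X/\{\delta<0\})$. The fiber of $C^+\to C$ comes from the Morse--Bott critical manifold $\leg$. So it has cells of dimension at most $n$, and $H^j(C;\Pi)\to H^j(C^+;\Pi)$ is onto for $j>n$ and any coefficients $\Pi$.

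Let $\Pi$ be a finite $p$-group and let $q\leq j\leq w$. The hypothesis gives $H^j(C;\Pi)=0$. Since $\cE\otimes\ZZ\simeq\cF\otimes\ZZ$, and $\cF\otimes\Pi$ is a sheaf of $\ZZ$-modules, we obtain
\begin{equation}\label{eqn:obstruction}
[\cE,\Sigma^j\cF\otimes\Pi]\cong[\cF,\Sigma^j\cF\otimes\Pi]\cong H^j(C^+;\Pi)=0.
\end{equation}

\emph{Step 2: comparing the two lifts.} We lift the map $\cE\to\cE\otimes\ZZ\simeq\cF\otimes\ZZ$ through the tower $\cF\otimes\tau_{\leq k}\Sp$. The obstruction at stage $k$ lies in $[\cE,\Sigma^{k+1}\cF\otimes\pi_k\Sp]$. For $0<k<q-1$ the group $\pi_k\Sp$ is zero. For $q-1\leq k\leq w-1$ the obstruction vanishes by \eqref{eqn:obstruction}.

We obtain an $A$-linear map $\cE\otimes A\to\cF\otimes A$ that becomes an equivalence after base change to $\ZZ$. The stalks are bounded below, so the map is an equivalence. Therefore, as $A$-modules,
\[
DC\otimes A\simeq\Hom_A(\cF\otimes A,T_{-\epsilon}\cF\otimes A)\simeq\Hom(\cE,T_{-\epsilon}\cE)\otimes A.
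\]
The dual of a split spectrum is split. So by Proposition~\ref{prop:split} there are a split spectrum $W$ and a map
\[
g:W\to C\otimes A
\]
whose composite with $C\otimes A\to C\otimes\ZZ$ induces an isomorphism $H_*(W)\cong H_*(C)$.

\emph{Step 3: conclusion.} The fiber of $\Sp\to A$ is $w$-connective. So if $Z$ is $a$-connective and $W'$ has cells of dimension at most $a+w$, then every map $W'\to Z\otimes A$ lifts to $Z$.

To prove (2), let $Y$ be a summand of $C$ with mod $p$ homology in $[a,a+w]$. Let $W'$ be the split spectrum with the same homology as $Y$. It has cells in dimensions $[a,a+w]$. Choose a map $W'\to W$ inducing the inclusion $H_*(Y)\subset H_*(C)\cong H_*(W)$. The composite
\[
W'\to W\xrightarrow{g}C\otimes A\to Y\otimes A
\]
lifts to a map $W'\to Y$. This lift is a homology isomorphism, so $Y$ is split.

To prove (1), let $x\in H^a(C;\FF_p)$. Choose a cell structure on $C$ and put $Z=C/C^{(a-1)}$. Then $x$ is the image of some $x'\in H^a(Z;\FF_p)$. Let $W'$ be the $(a+w)$-skeleton of $W$ in its standard cell structure, which is again split. The composite $W'\to C\otimes A\to Z\otimes A$ lifts to a map $g':W'\to Z$.

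Steenrod powers vanish on split spectra, so $g'^*P^ix'=0$. On cohomology, $g'^*$ is the composite
\[
H^*(Z;\FF_p)\to H^*(C;\FF_p)\cong H^*(W;\FF_p)\to H^*(W';\FF_p).
\]
The last map is injective in degrees up to $a+w$. Hence $P^ix=0$ when $0<iq\leq w$. \qed

\begin{rem}\label{rem:sharp}
Theorem~\ref{thm:primes} fails for $n=2p-2$, with $p$ odd. Let $B=S^q$, and let $\xi$ be a bundle of rank $r>q$ generating the reduced real $K$-theory of $S^q$. Its $J$-invariant is a unit multiple of $\alpha_1$ at $p$, so $P^1\neq0$ on the Thom space $B^\xi$.

Choose $\phi(b,v)$ with two nondegenerate fiber critical points $x$ and $y$ of constant values. Let $x$ be a minimum, and let $y$ have negative eigenbundle $\xi$. Form \eqref{eqn:ft} with $\rho=1$ and with cutoffs supported only near $x$ and $y$. Translate the second pair of sheets so that $u_y-u_x=\ell/2$. Then $\cF_f\simeq\cB_{u_x}\oplus(\Sp^{-\xi}\otimes\cB_{u_y})$.

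The computation in Lemma~\ref{lem:blocks}, twisted by $\xi$, gives
\[
C(\leg,f)\simeq\Sigma B_+\vee\Sigma B_+\vee B^\xi\vee\Sigma B^{-\xi}.
\]
This spectrum has no homology in degree $q$, and yet $P^1\neq0$.
\end{rem}

\end{document}
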